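\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Yq}{\mathrm{Y}(\mathfrak{q}_n)}
\newcommand{\YD}{\widehat{\mathrm{Y}}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks[4]

\begin{document}
\title{A Short Proof of the Drinfeld Presentation\\ of the Queer Super-Yangian}
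\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Drinfeld presentation of the queer super-Yangian $\Yq$ found by Chang and Wang, with four sign misprints corrected. One computation, for a Gauss decomposition into two blocks of arbitrary sizes, yields both the relations of $\Y(\mathfrak{q}_2)$ and the Serre relations. Completeness of the relations follows from an $\mathfrak{sl}_2$ weight argument, with no root vectors and no case analysis. The argument also shows that the quadratic relations between adjacent nodes are redundant.
\bigskip

\noindent\textit{MSC(2020):} 17B37, 17B65.
\bigskip

\noindent\textit{Keywords:} Queer Super-Yangian; Drinfeld Presentation; Gauss Decomposition; Serre Relations.
\end{abstract}

\section{Introduction}

Yangians were introduced by Drinfeld \cite{D85} as deformations of enveloping algebras of current Lie algebras. Their RTT presentation is suited to the coproduct, while the presentation of \cite{D88} is suited to highest weight theory. The Gauss decomposition connects the two. It was used by Ding and Frenkel \cite{DF93} for quantum affine algebras, by Brundan and Kleshchev \cite{BK05} for $\Y(\mathfrak{gl}_n)$, and by Jing, Liu and Molev \cite{JLM18} in types $B$, $C$ and $D$. For general linear and orthosymplectic super-Yangians, see \cite{G07,P11,M21}.
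\medskip

The super-Yangian $\Yq$ of the queer Lie superalgebra is due to Nazarov, who defined it by an RTT relation and proved its PBW theorem \cite{N99}. Stukopin studied Drinfeld generators for it in \cite{St18}. Chang and Wang obtained a Drinfeld presentation for every $n$ \cite[Theorem~7.1]{CW25} by factorizing the generator matrix in $2\times2$ blocks. Their factorization has since been used to construct a quantum Berezinian \cite{LMZ26}.
\medskip

The proof in \cite{CW25}, which is the only one we know of, has two long parts. The relations among the positive generators come from separate computations for several pairs of root vectors \cite[Lemmas~5.5 and 6.3--6.5]{CW25}. Completeness is then proved by finding all brackets of positive root vectors in an associated graded algebra, which takes sixteen cases and further subcases \cite[Lemmas~7.2 and 7.3]{CW25}.
\medskip

We reprove the presentation (Theorem~\ref{thm:main}) and shorten both parts. For the first, we cut the generator matrix into two blocks of arbitrary sizes. The root vectors needed for the Serre relations are then entries of one rectangular matrix, so a single computation (Lemma~\ref{lem:BB}) suffices. For the second, we compute no root vectors. The symbols of the abstract generators generate a Lie superalgebra which maps onto the twisted current superalgebra. The kernel has no vector of weight zero, and the Chevalley generators act on it locally nilpotently. This forces it to vanish (Lemma~\ref{lem:kernel}). The argument uses only the shape of the relations, and it shows that some of them can be dropped (Corollary~\ref{cor:fewer}). The only theorem on $\Yq$ that we quote is Nazarov's PBW theorem, which is also used in \cite{CW25}.

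Four of the forty-eight relations printed in \cite[Theorem~7.1]{CW25} contain a sign misprint. We prove the whole list with these signs corrected. Remark~\ref{rem:signs} gives the changes and shows that the uncorrected list cannot be right.
\medskip

The generators, the relations and the anti-involution $\omega$ are taken from \cite{CW25}, as is the idea of using a diagonal block to pass from $e_b^{(1)}$ to $e_b(v)$ in the Serre relations. Blocks of arbitrary sizes, the use of the relation between $T(u)$ and its inverse, and the comparison of homogeneous components follow the treatment of $\Y(\mathfrak{gl}_n)$ in \cite[Sections~4--6]{BK05}. Lemmas~\ref{lem:embed} and \ref{lem:adj} are proved essentially as in \cite{BK05,CW25}. The weight argument is adapted from the proof of Serre's theorem on semisimple Lie algebras \cite{S66}, \cite[Section~18]{H72}. Reducing the relations of a Yangian to low modes goes back to Levendorskii \cite{L93}.
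\medskip

Section~\ref{se:def} recalls $\Yq$, and Section~\ref{se:gauss} introduces the Drinfeld generators. Section~\ref{se:two} contains the two-block computation. Section~\ref{se:serre} treats adjacent nodes and the Serre relations. The main theorem is stated and proved in Section~\ref{se:main}.
\medskip

{\bf Notations and terminologies:}
The ground field is $\mathbb{C}$. Brackets are supercommutators, and tensor products obey the sign rule. A matrix $X=(x_{ij})$, with $x_{ij}$ of parity $|i|+|j|$, is identified with the even element $\sum\mathsf{E}_{ij}\otimes x_{ij}$, where the $\mathsf{E}_{ij}$ are matrix units. Thus
\begin{equation}\label{eq:product}
(XY)_{il}=\sum_j(-1)^{(|i|+|j|)(|j|+|l|)}x_{ij}y_{jl}.
\end{equation}
We write $\wt X$ for $X^{-1}$. On a matrix, the superscripts $1$ and $2$ always indicate tensor positions and never powers. We work with power series in $u^{-1},v^{-1}$ and allow multiplication by $u$, $v$ and division by $u\pm v$. This loses nothing, as nonzero scalar polynomials are not zero divisors. A star denotes the substitution $(u,v)\mapsto(-u,-v)$.

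\section{The Queer Super-Yangian}\label{se:def}

Let $V=\mathbb{C}^{n|n}$ have the basis $\xi_i$, $i\in I=\{\pm1,\ldots,\pm n\}$, where $|i|=\bar0$ for $i>0$ and $|i|=\bar1$ for $i<0$. Put
\begin{gather*}
P=\sum_{i,j\in I}(-1)^{|j|}\mathsf{E}_{ij}\otimes\mathsf{E}_{ji},\qquad
Q=\sum_{i,j\in I}(-1)^{|j|}\mathsf{E}_{ij}\otimes\mathsf{E}_{-j,-i},\\
K_-=\frac{P}{u-v},\qquad K_+=\frac{Q}{u+v},\qquad K=K_-+K_+.
\end{gather*}
A matrix $X$ of series is \emph{of YQ form} if $x_{-i,-j}=x_{ij}^*$. Sums, products and inverses preserve this property. The operator $P$ is the graded flip, and $Q=-PJ^1J^2$ for the odd operator $J=\sum_i(-1)^{|i|}\mathsf{E}_{i,-i}$. We have $JJ=-1$, and $JX=X^*J$ for $X$ of YQ form. Hence, for such $X$,
\begin{equation}\label{eq:PQ}
PP=QQ=1,\qquad PQ=-QP,\qquad PX^1=X^2P,\qquad QX^1=(X^*)^2Q,
\end{equation}
and the same holds with the positions $1$ and $2$ exchanged.

The \emph{queer super-Yangian} $\Yq$ has generators $t_{ij}^{(r)}$ of parity $|i|+|j|$, for $i,j\in I$ and $r\geqslant1$. Its relations say that the matrix $T(u)$ with entries $t_{ij}(u)=\delta_{ij}+\sum_rt_{ij}^{(r)}u^{-r}$ is of YQ form and satisfies
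\begin{equation}\label{eq:RTT}
(1-K)T^1(u)T^2(v)=T^2(v)T^1(u)(1-K).
\end{equation}
In entries, \eqref{eq:RTT} reads
\begin{equation}\label{eq:entries}
\begin{aligned}
(-1)^{|i||k|+|k||l|+|l||i|}[t_{ij}(u),t_{kl}(v)]
={}&\frac{t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)}{u-v}\\
&-(-1)^{|k|+|l|}\frac{t_{-k,j}(u)t_{-i,l}(v)-t_{k,-j}(v)t_{i,-l}(u)}{u+v}.
\end{aligned}
\end{equation}

We need three immediate consequences. First, transposing the indices of every $t$ and reversing all products turns \eqref{eq:entries} for $(i,j,k,l)$ into the negative of \eqref{eq:entries} for $(j,i,l,k)$. So $t_{ij}(u)\mapsto t_{ji}(u)$ defines an anti-involution $\omega$, with $\omega(xy)=\omega(y)\omega(x)$ for all $x,y$.

Second, for $1\leqslant a,b\leqslant n$ let $T_{ab}(u)$ be the $2\times2$ block of $T(u)$ in rows $a,-a$ and columns $b,-b$. Clear the denominators in \eqref{eq:entries} and compare the coefficients of $v$. For $1\leqslant c,d\leqslant n$ this gives
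\begin{equation}\label{eq:ad}
[T_{ab}(u),t_{cd}^{(1)}]=\delta_{bc}T_{ad}(u)-\delta_{ad}T_{cb}(u).
\end{equation}
Equivalently, $t_{cd}^{(1)}-\mathsf{E}_{dc}-\mathsf{E}_{-d,-c}$ commutes with $T(u)$. Therefore \eqref{eq:ad} also holds for the blocks of $\wt T(u)$.

Third, multiply \eqref{eq:RTT} by $\wt T^2(v)$ on both sides and take blocks:
\begin{equation}\label{eq:mixed}
[T_{ab}^1(u),\wt T_{cd}^2(v)]=\delta_{bc}\sum_pT_{ap}^1(u)K\wt T_{pd}^2(v)-\delta_{ad}\sum_p\wt T_{cp}^2(v)KT_{pb}^1(u).
\end{equation}
This holds for blocks of any sizes, that is, for any decomposition $V=\bigoplus V_a$ in which each $V_a$ is spanned by some of the pairs $\xi_i,\xi_{-i}$. Indeed, all that is used is that $K$ maps $V_a\otimes V_b$ to $V_b\otimes V_a$. We keep the letters $P,Q,K$ for the restrictions of these operators. If the summands are two-dimensional, the restrictions are the operators for $n=1$.

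Filter $\Yq$ by $\deg t_{ij}^{(r)}=r-1$. The \emph{symbol} of a generator with superscript $(r)$ is its class in degree $r-1$ of the associated graded algebra. We use the PBW theorem in the following form, in which $\fg$ is the twisted current superalgebra.

\begin{theorem}[{\cite[Theorem~2.3]{N99}}]\label{thm:PBW}
The symbols of the $t_{ij}^{(r)}$ with $i\in I$, $j>0$ and $r\geqslant1$ form a basis of a Lie sub-superalgebra $\fg$ of $\gr\Yq$. The natural map $\U(\fg)\to\gr\Yq$ is an isomorphism.
\end{theorem}

\section{A Block Gauss Decomposition}\label{se:gauss}

Since $T(u)\equiv1$ modulo $u^{-1}$, Gaussian elimination on the $2\times2$ blocks gives a unique factorization
\begin{equation}\label{eq:gauss}
T(u)=F(u)H(u)E(u),
\end{equation}
where $F$ is block lower unitriangular, $H=\mathrm{diag}(H_1,\ldots,H_n)$, and $E$ is block upper unitriangular. All blocks are of YQ form. Put $E_a=E_{a,a+1}$ and $F_a=F_{a+1,a}$.

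A $2\times2$ matrix $X$ of YQ form is determined by its first column, which we write as $x=x_{11}$, $\bar x=x_{-1,1}$. By \eqref{eq:product},
\begin{equation}\label{eq:column}
\text{the first column of $XY$ is }(xy-\bar x^*\bar y,\ \bar xy+x^*\bar y).
\end{equation}
The first columns of $H_a$, $E_a$, $F_a$ are the series $h_a,\bar h_a$, $e_a,\bar e_a$, $f_a,\bar f_a$. Their coefficients of $u^{-r}$ for $r\geqslant1$, written $h_a^{(r)}$ and so on, are the \emph{Drinfeld generators}.

The elimination shows that the coefficients of $u^{-r}$ in $H_a,E_a,F_a$ differ from those in $T_{aa},T_{a,a+1},T_{a+1,a}$ by linear combinations of products of at least two generators, with superscripts adding up to $r$. So \emph{corresponding coefficients have the same symbol, and they are equal if $r=1$.}

By \eqref{eq:product}, the map $(x_{ij})\mapsto(\omega(x_{ji}))$ reverses products of matrices. It fixes $T(u)$, so by uniqueness it fixes $H(u)$ and exchanges $E(u)$ with $F(u)$. Thus
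\begin{equation}\label{eq:omega}
\omega:\quad h_a(u)\mapsto h_a(u),\quad \bar h_a(u)\mapsto\bar h_a(-u),\quad e_a(u)\leftrightarrow f_a(u),\quad \bar e_a(u)\leftrightarrow\bar f_a(-u).
\end{equation}

The next lemma turns matrix identities into relations among the generators. Write $\xi_{+-}=\xi_1\otimes\xi_{-1}$, and so on. For an operator $\Omega$ on $\mathbb{C}^{1|1}\otimes\mathbb{C}^{1|1}$ with series as coefficients, define its \emph{components} $\langle\Omega\rangle=(w_1,w_2,w_3,w_4)$ by
$$\Omega\,\xi_{++}=\xi_{++}\otimes w_1+\xi_{+-}\otimes w_2+\xi_{-+}\otimes w_3-\xi_{--}\otimes w_4.$$

\begin{lemma}\label{lem:comp}
For $2\times2$ matrices $X,Y$ of YQ form,
\begin{align*}
\langle X^1Y^2\rangle&=(xy,\ x\bar y,\ \bar xy,\ \bar x\bar y),&
\langle\Omega P\rangle&=(w_1,w_2,w_3,w_4),\\
\langle[X^1,Y^2]\rangle&=([x,y],\ [x,\bar y],\ [\bar x,y],\ [\bar x,\bar y]),&
\langle P\Omega\rangle&=(w_1,w_3,w_2,-w_4),\\
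\langle X^1Y^2Q\rangle&=(\bar x^*\bar y^*,\ \bar x^*y^*,\ -x^*\bar y^*,\ -x^*y^*),&
\langle Q\Omega\rangle&=(-w_4,w_2,-w_3,-w_1).
\end{align*}
\end{lemma}
\begin{proof}
The vectors $\xi_{++},\xi_{+-},\xi_{-+},\xi_{--}$ are sent by $P$ to $\xi_{++},\xi_{-+},\xi_{+-},-\xi_{--}$, and by $Q$ to $\xi_{--},\xi_{+-},-\xi_{-+},\xi_{++}$. By the sign rule, the coefficients of $\xi_i\otimes\xi_k$ in $X^1Y^2\xi_{++}$, $Y^2X^1\xi_{++}$ and $X^1Y^2\xi_{--}$ are $(-1)^{|i||k|}x_{i1}y_{k1}$, $y_{k1}x_{i1}$ and $(-1)^{|i||k|+|i|}x_{i,-1}y_{k,-1}$, respectively.
\end{proof}

\section{Drinfeld Relations for Two Blocks}\label{se:two}

Fix $1\leqslant m<n$. Write $V=V_1\oplus V_2$, where $V_1$ is spanned by $\xi_{\pm1},\ldots,\xi_{\pm m}$ and $V_2$ by the other basis vectors. There are unique matrices $A,B,C,S$, all of YQ form, such that
\begin{equation}\label{eq:two}
T=\begin{pmatrix}A&AB\\CA&S+CAB\end{pmatrix},\qquad\text{and then}\qquad
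\wt T=\begin{pmatrix}\wt A+B\wt SC&-B\wt S\\-\wt SC&\wt S\end{pmatrix}.
\end{equation}
By \eqref{eq:gauss}, $A$ is the product of the upper left corners of $F,H,E$, and $S$ is the product of their lower right corners. The matrix $B$ consists of $2\times2$ blocks $B_{cd}$ with $c\leqslant m<d$, and $B_{m,m+1}=E_m$.

\begin{lemma}\label{lem:embed}
The matrices $A(u)$ and $S(u)$ satisfy the defining relations of $\Y(\mathfrak{q}_m)$ and $\Y(\mathfrak{q}_{n-m})$, and $[A^1(u),S^2(v)]=0$.
\end{lemma}
\begin{proof}
The operator $K$ commutes with the projections onto $V_1\otimes V_1$ and $V_2\otimes V_2$. Compressing \eqref{eq:RTT} to the first space gives \eqref{eq:RTT} for $A$. Relation \eqref{eq:RTT} is equivalent to $\wt T^1(u)\wt T^2(v)(1-K)=(1-K)\wt T^2(v)\wt T^1(u)$. Compressing this to the second space gives the same identity for $\wt S$, hence \eqref{eq:RTT} for $S$. The last claim is \eqref{eq:mixed} for $(ab,cd)=(11,22)$.
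\end{proof}

We use the lemma in two ways.
\begin{itemize}
\item[(a)] The entries of $H_a$ $(a\leqslant m)$ and $E_a,F_a$ $(a<m)$ supercommute with those of $H_b,E_b,F_b$ $(b>m)$.
\item[(b)] For $k+l\leqslant n$, two applications of the lemma give a homomorphism $\Y(\mathfrak{q}_l)\to\Yq$ which adds $k$ to all block indices of $F,H,E$.
\end{itemize}

In the next two lemmas, a matrix without an argument is taken at $u$ in position $1$ and at $v$ in position $2$. It acts as the identity on whichever summand occupies the other position. Put
$$\Delta=B^1K-KB^2.$$

\begin{lemma}\label{lem:two}
We have
\begin{gather}
[A^1,B^2]=-A^1\Delta,\qquad [S^2,B^1]=S^2\Delta,\label{eq:AB}\\
[B^1,C^2]=\wt A^1KS^1-S^2K\wt A^2,\label{eq:BC}\\
B^1B^2=(B^2+\Delta)(B^1-\Delta).\label{eq:BB0}
\end{gather}
\end{lemma}
\begin{proof}
Put $\Delta'=KC^1-C^2K$. Substitute \eqref{eq:two} into \eqref{eq:mixed} for $(ab,cd)=(11,12)$, $(12,22)$ and $(11,21)$. Since $A^1$ commutes with $\wt S^2$, we may cancel one of these two matrices each time, and we obtain
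\begin{equation}\label{eq:three}
[A^1,B^2]=-A^1\Delta,\qquad[B^1,\wt S^2]=\Delta\wt S^2,\qquad[A^1,C^2]=\Delta'A^1.
\end{equation}
The first two identities give \eqref{eq:AB}. The case $(12,21)$ of \eqref{eq:mixed} and the identities \eqref{eq:three} give, respectively,
\begin{align*}
[A^1B^1,\wt S^2C^2]&=A^1\Delta\wt S^2C^2+\wt S^2\Delta'A^1B^1+\wt S^2KS^1-A^1K\wt A^2,\\
[A^1B^1,\wt S^2C^2]&=A^1\Delta\wt S^2C^2+\wt S^2\Delta'A^1B^1+A^1\wt S^2[B^1,C^2].
\end{align*}
Comparing them proves \eqref{eq:BC}. The case $(12,12)$ says that $A^1B^1$ commutes with $B^2\wt S^2$, that is, $B^1B^2=(\wt A^1B^2A^1)(\wt S^2B^1S^2)$. By \eqref{eq:three}, this is \eqref{eq:BB0}.
\end{proof}

\begin{lemma}\label{lem:BB}
Put $L=B(u)-B(v)$, $M=B(u)-B(-v)$ and $N=M^*=B(-u)-B(v)$. Then
\begin{align}
[B^1(u),B^2(v)]&=K_-L^1L^2+K_+M^1N^2,\label{eq:BB}\\
[B^1(u),B^2(u)]&=PQ\,[B^1(u),B^2(-u)].\label{eq:diag}
\end{align}
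\end{lemma}
\begin{proof}
Let $W$ be the right side of \eqref{eq:BB}, and put $D=B(-u)-B(u)=L^*-M=N-L$. By \eqref{eq:PQ}, we have $\Delta=K_-L^2+K_+N^2$. Moving $K_\pm$ to the left, we find
\begin{align*}
\Delta B^1-B^2\Delta&=W-K_-[B^1,L^2]-K_+[B^1,N^2]\\
&=W+K[B^1,B^2]-K_-[B^1(u),B^2(u)]-K_+[B^1(u),B^2(-u)],\\
\Delta\Delta&=KW+K_-K_+(L^*-M)^1N^2+K_+K_-(N-L)^1L^2\\
&=KW+K_-K_+D^1D^2.
\end{align*}
By \eqref{eq:BB0}, the difference of these two expressions is $[B^1,B^2]$. So $Z=[B^1,B^2]-W$ satisfies
\begin{equation}\label{eq:Z}
\begin{aligned}
&\bigl(u^2-v^2-(u+v)P-(u-v)Q\bigr)Z\\
&\qquad=-(u+v)P[B^1(u),B^2(u)]-(u-v)Q[B^1(u),B^2(-u)]-PQD^1D^2.
\end{aligned}
\end{equation}
As $L$ is divisible by $u-v$ and $M$ by $u+v$, the element $Z$ is a power series in $u^{-1},v^{-1}$. Suppose that $Z\neq0$, and let $Z_0$ be its homogeneous part of highest total degree in $u,v$. The highest part of the left side of \eqref{eq:Z} is $(u^2-v^2)Z_0$. In this Laurent polynomial, the largest and smallest exponents of $v$ differ by at least two. But the right side contains only $v^0$ and $v^1$. Hence $Z=0$, which is \eqref{eq:BB}. The coefficient of $v$ in \eqref{eq:Z} now gives \eqref{eq:diag}.
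\end{proof}

\begin{corollary}\label{cor:rank2}
Define $L,M,N$ as above with $E_a$ in place of $B$, and put $\Pi(s,t)=\wt H_a^1(s)H_{a+1}^2(t)$. Then
\begin{align}
[H_a^1(u),E_a^2(v)]&=-H_a^1(u)(L^1K_-+M^1K_+),\label{eq:HE}\\
[H_{a+1}^1(u),E_a^2(v)]&=H_{a+1}^1(u)(L^2K_-+N^2K_+),\label{eq:H1E}\\
[E_a^1(u),F_a^2(v)]&=\bigl(\Pi(u,u)-\Pi(v,v)\bigr)K_-+\bigl(\Pi(u,-u)-\Pi(-v,v)\bigr)K_+,\label{eq:EF}\\
[E_a^1(u),E_a^2(v)]&=K_-L^1L^2+K_+M^1N^2.\label{eq:EE}
\end{align}
\end{corollary}
\begin{proof}
By (b), we may take $n=2$, so that $(A,B,C,S)=(H_1,E_1,F_1,H_2)$. The identities are then \eqref{eq:AB}, \eqref{eq:BC} and \eqref{eq:BB}, rewritten by \eqref{eq:PQ}. For \eqref{eq:H1E}, first conjugate the second identity of \eqref{eq:AB} by $P$ and exchange $u$ with $v$. This operation sends $K$ to $-K$.
\end{proof}

\section{Serre Relations}\label{se:serre}

We first record the quadratic relations between adjacent nodes.

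\begin{lemma}\label{lem:adj}
We have $[E_a^1(u),F_{a+1}^2(v)]=0$ and
\begin{equation}\label{eq:adj}
[E_a^1(u),E_{a+1}^2(v)]=\Gamma^1(u,v)K_-+\Gamma^1(u,-v)K_+,
\end{equation}
where $\Gamma(u,v)=\bigl(E_a(u)-E_a(v)\bigr)E_{a+1}(v)-E_{a,a+2}(u)+E_{a,a+2}(v)$.
\end{lemma}
\begin{proof}
By (b), we may take $n=3$ and $a=1$. The first block row of $T$ is $H_1(1,E_1,E_{13})$, and
$$\wt T_{13}=(E_1E_2-E_{13})\wt H_3,\qquad\wt T_{23}=-E_2\wt H_3,\qquad\wt T_{33}=\wt H_3,\qquad\wt T_{32}=-\wt H_3F_2.$$
Take $(ab,cd)=(12,32)$ and $(12,23)$ in \eqref{eq:mixed}. By (a), we may cancel $H_1^1(u)$ and $\wt H_3^2(v)$. This gives the first claim and
$$[E_1^1(u),E_2^2(v)]=K\bigl(E_{13}^2(v)-E_1^2(v)E_2^2(v)\bigr)+E_1^1(u)KE_2^2(v)-E_{13}^1(u)K.$$
Now move $K_\pm$ to the right by \eqref{eq:PQ}.
\end{proof}

\begin{proposition}\label{prop:serre}
Let $|a-b|=1$, and let $y$ be a coefficient of $e_b(v)$. Put $z(u)=[e_a(u),y]$ and $\bar z(u)=[\bar e_a(u),y]$. Then
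\begin{equation}\label{eq:serre}
\begin{aligned}
{}[z(u),e_a(u)]&=-[\bar z(u),\bar e_a(-u)],&\qquad[z(u),\bar e_a(u)]&=-[\bar z(u),e_a(-u)],\\
[\bar z(u),e_a(u)]&=[z(u),\bar e_a(-u)],&[\bar z(u),\bar e_a(u)]&=[z(u),e_a(-u)].
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
First let $y=e_b^{(1)}=t_{b,b+1}^{(1)}$, and take $m=a$ in Section~\ref{se:two}. The indices $b$ and $b+1$ lie on the same side of the cut. So $y-\mathsf{E}_{b+1,b}-\mathsf{E}_{-b-1,-b}$, which commutes with $T(u)$, is block diagonal. It therefore commutes with $B(u)$. Taking the block $(a,a+1)$, we get
$$U(u):=[E_a(u),y]=\begin{cases}B_{a,a+2}(u)&\text{if }b=a+1,\\-B_{a-1,a+1}(u)&\text{if }b=a-1.\end{cases}$$
The operator $PQ=-J^1J^2$ does not move the $2\times2$ blocks, so \eqref{eq:diag} holds for any pair of blocks of $B$. In particular,
$$[U^1(u),E_a^2(u)]=PQ\,[U^1(u),E_a^2(-u)].$$
By Lemma~\ref{lem:comp}, the four components of this identity are \eqref{eq:serre}.

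For $n=2$, \eqref{eq:ad} gives $[T_{11},t_{12}^{(1)}]=T_{12}$ and $[\wt T_{22},t_{12}^{(1)}]=-\wt T_{12}$. By (b), it follows that
$$E_b(v)=\wt H_b(v)\,[H_b(v),e_b^{(1)}]=[\wt H_{b+1}(v),e_b^{(1)}]\,H_{b+1}(v).$$
By (a), the entries of $E_a$ supercommute with those of $H_b$ if $b=a-1$, and with those of $H_{b+1}$ if $b=a+1$. So every coefficient of $e_b(v)$ is a linear combination of elements $c\,e_b^{(1)}c'$, where $c,c'$ are homogeneous and supercommute with the entries of $E_a$. For $y=c\,e_b^{(1)}c'$, each identity in \eqref{eq:serre} is the one already proved, multiplied by $\pm c$ on the left and by $c'$ on the right.
\end{proof}

\section{The Drinfeld Presentation}\label{se:main}

For a series $x(u)=\sum_rx^{(r)}u^{-r}$, put
$$\partial_-x=\frac{x(u)-x(v)}{u-v},\qquad\partial_+x=\frac{x(u)-x(-v)}{u+v},\qquad\mathring x(u)=\sum_{r\geqslant2}x^{(r)}u^{-r}.$$
Recall that $x^*(u)=x(-u)$. The series $h_a$ has constant term $1$, and the other five generating series have constant term $0$. Let $g_a,\bar g_a$ be the first column of $\wt H_a$. Their coefficients are polynomials in the $h_a^{(r)}$ and $\bar h_a^{(r)}$.

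\begin{theorem}[{Chang and Wang \cite[Theorem~7.1]{CW25}}]\label{thm:main}
The superalgebra $\Yq$ has a presentation with even generators $h_a^{(r)},e_b^{(r)},f_b^{(r)}$ and odd generators $\bar h_a^{(r)},\bar e_b^{(r)},\bar f_b^{(r)}$, where $1\leqslant a\leqslant n$, $1\leqslant b<n$ and $r\geqslant1$. The defining relations are \eqref{R1}--\eqref{R8} below, together with the $\omega$-images of those that involve $e,\bar e$ and not $f,\bar f$. An $\omega$-image is formed by reversing all products and substituting \eqref{eq:omega}. In \eqref{R1}, each series may also be replaced by its barred version.
\begin{gather}
\begin{aligned}
{}[h_a(u),h_b(v)]=[e_a(u),f_b(v)]&=0&&\text{if }a\neq b,\\
[h_a(u),e_b(v)]&=0&&\text{if }a\neq b,b+1,\\
[e_a(u),e_b(v)]&=0&&\text{if }|a-b|>1;
\end{aligned}\tag{R1}\label{R1}\\[6pt]
\begin{aligned}
{}[h_a(u),h_a(v)]&=\frac{h_a(u)h_a(v)-h_a(v)h_a(u)}{u-v}-\frac{\bar h_a(u)\bar h_a(v)-\bar h_a(-v)\bar h_a(-u)}{u+v},\\
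[h_a(u),\bar h_a(v)]&=\frac{\bar h_a(u)h_a(v)-\bar h_a(v)h_a(u)}{u-v}+\frac{h_a(u)\bar h_a(v)-h_a(-v)\bar h_a(-u)}{u+v},\\
[\bar h_a(u),\bar h_a(v)]&=-\frac{\bar h_a(u)\bar h_a(v)-\bar h_a(v)\bar h_a(u)}{u-v}-\frac{h_a(u)h_a(v)-h_a(-v)h_a(-u)}{u+v};
\end{aligned}\tag{R2}\label{R2}\\[6pt]
\begin{aligned}
{}[h_a(u),e_a(v)]&=[\bar h_a(-u),\bar e_a(v)]=-h_a(u)\,\partial_-e_a+\bar h_a(-u)\,\partial_-\bar e_a,\\
[\bar h_a(u),e_a(v)]&=-[h_a(-u),\bar e_a(v)]=-\bar h_a(u)\,\partial_-e_a-h_a(-u)\,\partial_-\bar e_a;
\end{aligned}\tag{R3}\label{R3}\\[6pt]
\begin{aligned}
{}[h_{a+1}(u),e_a(v)]&=h_{a+1}(u)\,\partial_-e_a+\bar h_{a+1}(-u)\,\partial_+\bar e_a,\\
[h_{a+1}(u),\bar e_a(v)]&=h_{a+1}(u)\,\partial_-\bar e_a+\bar h_{a+1}(-u)\,\partial_+e_a,\\
[\bar h_{a+1}(u),e_a(v)]&=\bar h_{a+1}(u)\,\partial_-e_a-h_{a+1}(-u)\,\partial_+\bar e_a,\\
[\bar h_{a+1}(u),\bar e_a(v)]&=\bar h_{a+1}(u)\,\partial_-\bar e_a-h_{a+1}(-u)\,\partial_+e_a;
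\end{aligned}\tag{R4}\label{R4}\\[6pt]
\begin{aligned}
{}[e_a(u),f_a(v)]&=\partial_-(g_ah_{a+1})+\partial_+(\bar g_a^*\bar h_{a+1}),\\
[e_a(u),\bar f_a(v)]&=\partial_-(g_a\bar h_{a+1})+\partial_+(\bar g_a^*h_{a+1}),\\
[\bar e_a(u),f_a(v)]&=\partial_-(\bar g_ah_{a+1})-\partial_+(g_a^*\bar h_{a+1}),\\
[\bar e_a(u),\bar f_a(v)]&=\partial_-(\bar g_a\bar h_{a+1})-\partial_+(g_a^*h_{a+1});
\end{aligned}\tag{R5}\label{R5}\\[6pt]
\begin{aligned}
{}[e_a(u),e_a(v)]&=\bigl(e_a(u)-e_a(v)\bigr)\partial_-e_a-(\partial_+\bar e_a)\bigl(\bar e_a(-u)-\bar e_a(v)\bigr),\\
[e_a(u),\bar e_a(v)]&=\bigl(e_a(u)-e_a(v)\bigr)\partial_-\bar e_a+\bigl(\bar e_a(-u)-\bar e_a(v)\bigr)\partial_+e_a,\\
[\bar e_a(u),\bar e_a(v)]&=-\bigl(\bar e_a(u)-\bar e_a(v)\bigr)\partial_-\bar e_a-(\partial_+e_a)\bigl(e_a(-u)-e_a(v)\bigr);
\end{aligned}\tag{R6}\label{R6}\\[6pt]
\begin{gathered}
{}[e_a(u),e_{a+1}(v)]=[\bar e_a(-u),\bar e_{a+1}(v)],\qquad[e_a(u),\bar e_{a+1}(v)]=-[\bar e_a(-u),e_{a+1}(v)],\\
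u[\mathring e_a(u),e_{a+1}(v)]-v[e_a(u),\mathring e_{a+1}(v)]=e_a(u)e_{a+1}(v)-\bar e_a(-u)\bar e_{a+1}(v),\\
u[\mathring{\bar e}_a(u),e_{a+1}(v)]-v[\bar e_a(u),\mathring e_{a+1}(v)]=\bar e_a(u)e_{a+1}(v)+e_a(-u)\bar e_{a+1}(v);
\end{gathered}\tag{R7}\label{R7}
\end{gather}
and, for $|a-b|=1$,
\begin{equation}
\begin{aligned}
{}[e_a(u),[e_a(u),e_b(v)]]-[\bar e_a(-u),[\bar e_a(u),e_b(v)]]&=0,\\
[e_a(-u),[e_a(u),e_b(v)]]+[\bar e_a(u),[\bar e_a(u),e_b(v)]]&=0,\\
[e_a(-u),[\bar e_a(u),e_b(v)]]+[\bar e_a(u),[e_a(u),e_b(v)]]&=0,\\
[e_a(u),[\bar e_a(u),e_b(v)]]-[\bar e_a(-u),[e_a(u),e_b(v)]]&=0.
\end{aligned}\tag{R8}\label{R8}
\end{equation}
\end{theorem}

\begin{proof}
\emph{The relations hold in $\Yq$.} Since $\omega$ is an anti-involution, it suffices to check \eqref{R1}--\eqref{R8}. The relations \eqref{R1} follow from (a), the first claim of Lemma~\ref{lem:adj}, and its image under $\omega$. By (b), the matrix $H_a(u)$ satisfies \eqref{eq:entries} for $n=1$. The cases $j=l=1$ and $(i,k)=(1,1),(1,-1),(-1,-1)$ are \eqref{R2}. By Lemma~\ref{lem:comp}, the components of \eqref{eq:H1E} and \eqref{eq:EF} are \eqref{R4} and \eqref{R5}. The first, third and fourth components of \eqref{eq:EE} are \eqref{R6}, after exchanging $u$ and $v$ in the third. Proposition~\ref{prop:serre} is \eqref{R8}.

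The right sides of \eqref{eq:HE} and \eqref{eq:adj} both have the form $\Gamma^1(u,v)K_-+\Gamma^1(u,-v)K_+$. If $\gamma,\bar\gamma$ is the first column of $\Gamma$, the components of this operator are
$$\left(\frac{\gamma(u,v)}{u-v},\ \frac{\bar\gamma(-u,v)}{u+v},\ \frac{\bar\gamma(u,v)}{u-v},\ -\frac{\gamma(-u,v)}{u+v}\right).$$
In \eqref{eq:HE} we have $\Gamma=-H_a(u)L$, and \eqref{eq:column} gives \eqref{R3}. From \eqref{eq:adj} we get the first line of \eqref{R7}, together with
$$(u-v)[e_a(u),e_{a+1}(v)]=\gamma(u,v),\qquad(u-v)[\bar e_a(u),e_{a+1}(v)]=\bar\gamma(u,v).$$
Keep only the terms $u^{-r}v^{-s}$ with $r,s\geqslant1$. This reduces $\Gamma$ to $E_a(u)E_{a+1}(v)$ and gives the rest of \eqref{R7}.
\medskip

\emph{The relations are complete.} Let $\YD$ be the superalgebra with the stated presentation, and let $\theta:\YD\to\Yq$ be the homomorphism just obtained. Filter $\YD$ by giving degree $r-1$ to each generator with superscript $(r)$. Then $\theta$ respects the filtrations. Put $\pi=\gr\theta$, and let $\fl$ be the Lie sub-superalgebra of $\gr\YD$ generated by the symbols of the generators.

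By Section~\ref{se:gauss}, $\pi$ sends these symbols to the basis vectors of $\fg$ that come from the blocks $T_{ab}$ with $|a-b|\leqslant1$. These vectors generate $\fg$, because $T_{ac}(u)=[T_{ab}(u),t_{bc}^{(1)}]$ for $a\neq c$ by \eqref{eq:ad}. So $\pi(\fl)=\fg$, and Lemma~\ref{lem:kernel} below shows that $\pi:\fl\to\fg$ is an isomorphism. Its inverse extends to a homomorphism $\U(\fg)\to\gr\YD$, which is surjective because $\fl$ generates $\gr\YD$. Followed by $\pi$, this homomorphism is the isomorphism of Theorem~\ref{thm:PBW}. Hence $\pi$ is bijective, and so is $\theta$.
\end{proof}

\begin{lemma}\label{lem:kernel}
The map $\pi$ is injective on $\fl$.
\end{lemma}
\begin{proof}
Let $\fh$ be the span of the symbols of all $h_a^{(r)},\bar h_a^{(r)}$. For fixed $a$, let $\fe_a$ be the span of the symbols of $e_a^{(r)},\bar e_a^{(r)}$, and define $\ff_a$ likewise. We claim that
\begin{equation}\label{eq:shape}
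[\fh,\fh]\subseteq\fh,\quad[\fh,\fe_a]\subseteq\fe_a,\quad[\fh,\ff_a]\subseteq\ff_a,\quad[\fe_a,\ff_b]\subseteq\delta_{ab}\fh,\quad[\fe_a,\fe_a]=[\ff_a,\ff_a]=0.
\end{equation}
Every fraction in \eqref{R2}--\eqref{R6} is a power series, since its numerator vanishes where its denominator does. So \eqref{R1}--\eqref{R6} and their $\omega$-images express each bracket $[x^{(r)},y^{(s)}]$ in question through monomials in the generators, with superscripts adding up to $r+s-1$. A monomial with $k$ factors has degree at most $r+s-1-k$, while the bracket of the symbols lies in degree $r+s-2$. Thus only the linear terms of the relations contribute, and \eqref{eq:shape} follows.

The map $\pi$ is injective on $\fh+\sum_a(\fe_a+\ff_a)$, as it sends the spanning symbols to distinct basis vectors of $\fg$. Hence the brackets in \eqref{eq:shape} can be computed in $\fg$. Let $\mathsf{h}_a,\mathsf{e}_a,\mathsf{f}_a$ be the symbols of $h_a^{(1)},e_a^{(1)},f_a^{(1)}$. Then \eqref{eq:ad} gives
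\begin{equation}\label{eq:sl2}
[\mathsf{e}_a,\mathsf{f}_a]=\mathsf{h}_a-\mathsf{h}_{a+1},\qquad[\fh,\mathsf{e}_a]=\fe_a,\qquad[\fh,\mathsf{f}_a]=\ff_a.
\end{equation}
It also shows that $\fh,\fe_a,\ff_a$ have the weights $0,\alpha_a,-\alpha_a$ under $\ad\mathsf{h}_1,\ldots,\ad\mathsf{h}_n$. Here $\alpha_a=\epsilon_a-\epsilon_{a+1}$, where $\epsilon_1,\ldots,\epsilon_n$ is the standard orthonormal basis of $\mathbb{Z}^n$. So $\fl$ and its ideal $\fl\cap\ker\pi$ are direct sums of weight spaces.

Let $\fl^+$ and $\fl^-$ be the subalgebras generated by the $\fe_a$ and by the $\ff_a$. By \eqref{eq:shape} and the Jacobi identity, $\fl^-+\fh+\fl^+$ is stable under brackets with $\fh$, $\fe_a$ and $\ff_a$. It is therefore all of $\fl$. Thus the zero weight space of $\fl$ is $\fh$, and every weight has the form $\pm\sum_ak_a\alpha_a$ with integers $k_a\geqslant0$.

The coefficients of $u^{-2}v^{-1}$ in the first two relations of \eqref{R8} give, on subtraction,
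\begin{equation}\label{eq:classical}
[e_a^{(1)},[e_a^{(1)},e_b^{(1)}]]=0\qquad\text{for }|a-b|=1,
\end{equation}
and likewise for $f$. With \eqref{R1} and \eqref{eq:shape}, this shows that $(\ad\mathsf{e}_a)^3$ and $(\ad\mathsf{f}_a)^3$ kill $\fh$ and all $\mathsf{e}_b,\mathsf{f}_b$. These generate $\fl$ by \eqref{eq:sl2}. Hence the even derivations $\ad\mathsf{e}_a$ and $\ad\mathsf{f}_a$ are locally nilpotent on $\fl$.

Suppose that $\fl\cap\ker\pi$ contains a nonzero vector $z$ of weight $\mu=\pm\sum k_a\alpha_a$, and choose it with $\sum k_a$ minimal. Then $\mu\neq0$, because $\pi$ is injective on $\fh$. Assume that the sign is $+$; otherwise exchange the roles of $\mathsf{e}_a$ and $\mathsf{f}_a$ below. Since $0<(\mu,\mu)=\sum k_a(\mu,\alpha_a)$, there is an $a$ with $k_a>0$ and $d=(\mu,\alpha_a)>0$. By minimality, $[\mathsf{f}_a,z]=0$. Put $z_j=(\ad\mathsf{e}_a)^jz$. By \eqref{eq:sl2} and induction,
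$$[\mathsf{f}_a,z_j]=-j(d+j-1)z_{j-1}\qquad(j\geqslant1).$$
So no $z_j$ is zero, which contradicts local nilpotency.
\end{proof}

\begin{corollary}\label{cor:fewer}
Theorem~\ref{thm:main} remains true if \eqref{R7} is omitted, \eqref{R8} is replaced by \eqref{eq:classical}, and the same changes are made to their $\omega$-images.
\end{corollary}
\begin{proof}
The proof of completeness does not use \eqref{R7}, and it uses \eqref{R8} only through \eqref{eq:classical}.
\end{proof}

\begin{remark}\label{rem:signs}
The series $g_a,\bar g_a$ are written $h_a',\bar h_a'$ in \cite{CW25}. Our relations correspond to those of \cite[Theorem~7.1]{CW25} as follows.
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
\eqref{R1}&(7.1), (7.5), (7.20), (7.25)&\eqref{R5}&(7.21)--(7.24)\\
\eqref{R2}&(7.2)--(7.4)&\eqref{R6}&(7.26)--(7.28)\\
\eqref{R3}&(7.6)--(7.8)&\eqref{R7}&(7.29)--(7.32)\\
\eqref{R4}&(7.9)--(7.12)&\eqref{R8}&(7.41)--(7.44)
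\end{tabular}
\end{center}
The other relations there are the $\omega$-images. To match the two lists, one substitutes $-u$ or $-v$ in some relations, reorders factors in \eqref{R5} by \eqref{R1}, and solves the first relation of \eqref{R2} for $[h_a(u),h_a(v)]$. Four signs in \cite{CW25} must be changed:
\begin{itemize}
\item the sign of the right side of (7.2), the relation for $[h_a(u),h_a(v)]$;
\item the sign of the fraction with denominator $u+v$ in (7.4), the relation for $[\bar h_a(u),\bar h_a(v)]$;
\item the sign of the last term of (7.6), the relation for $[h_a(u),e_a(v)]$;
\item the last $f_a(u)$ in (7.36), the relation for $[\bar f_a(u),\bar f_a(v)]$, which should be $f_a(-u)$.
\end{itemize}
These are misprints. The first two corrected formulas are instances of \eqref{eq:entries}, and the last two are the $\omega$-images of the printed (7.14) and (7.28). The uncorrected list does not present $\Yq$ for $n\geqslant2$. Indeed, the printed (7.4) gives $\bar h_2^{(1)}\bar h_2^{(1)}=h_2^{(1)}$, while \eqref{R4} gives $(\ad\bar h_2^{(1)})^2e_1(v)=e_1(v)$ and $[h_2^{(1)},e_1(v)]=-e_1(v)$. Together these would force $e_1(v)=0$.
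\end{remark}

\end{document}
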